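\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,tabularx}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bipc}{\mathsf{bi\text{-}IPC}}
\newcommand{\gd}{\mathsf{bi\text{-}GD}}
\newcommand{\SP}{\mathsf{bi\text{-}SP}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\On}{\mathfrak{O}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ud}{{\updownarrow}}
\newcommand{\si}{{\sim}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lb}{\mathsf{b}}

\title{Locally tabular bi-intermediate logics beyond trees and co-trees}
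\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extension of the bi-intuitionistic G\"odel-Dummett logic is known to be locally tabular iff its frames omit some finite comb. We remove the G\"odel-Dummett axiom from this theorem: the logic of an arbitrary class of posets is locally tabular iff the class omits a comb and a dual comb, and the logic of its prime factors is locally tabular. For the extensions of the logic of $\N$-free posets, which include all logics of trees and of co-trees, combs and dual combs are the only obstructions. There, local tabularity is determined by the two-variable fragment and is decidable.

We also locate the limits of such criteria. No set of formulas characterizes local tabularity among all bi-intermediate logics, and local tabularity is undecidable already in width two and depth two.
\end{abstract}

\maketitle

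\section{Introduction}

\textit{Bi-intuitionistic logic} $\bipc$ enriches intuitionistic logic with a connective $\gets$ that looks downwards in a Kripke frame just as $\to$ looks upwards \cite{Rauszer}. Its consistent axiomatic extensions, the \textit{bi-intermediate logics}, correspond to the nontrivial varieties of bi-Heyting algebras. Such a logic is \textit{locally tabular} if it has only finitely many nonequivalent formulas in each finite set of variables.

Bezhanishvili, Martins and Moraschini \cite{BMM} studied this property above
\[
\gd \coloneqq \bipc + (p\to q)\lor(q\to p),
\]
the logic of co-trees. They proved that an extension of $\gd$ is locally tabular iff it contains the Jankov formula, or equivalently the subframe formula, of one of the \textit{finite combs} $\C_n$. Martins and Moraschini \cite{MM} deduced that local tabularity is decidable above $\gd$, by showing that the logic of the finite combs is decidable. These results and their order duals rely on the frames being co-trees or trees. The purpose of this paper is to determine what survives without that assumption.

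Firstly, we prove a criterion with no hypothesis on the frames (Theorem \ref{thm:main}). The logic of a class of posets is locally tabular iff the class omits a comb and a dual comb, and the logic of its \textit{prime factors}, in the sense of modular decomposition, is locally tabular. In particular, \emph{every} locally tabular bi-intermediate logic contains the subframe formulas of a comb and of a dual comb. The converse holds whenever the prime subposets of its dual spaces have bounded size (Corollary \ref{cor:main}). Co-trees have no prime subposets at all, which explains the theorem of \cite{BMM}.

Secondly, we obtain a complete description above the logic $\SP$ of the posets that omit the four-point fence $\N$. The finite ones are the series-parallel posets \cite{VTL}, and $\SP$ is contained both in $\gd$ and in the logic of trees. An extension of $\SP$ is locally tabular iff its two-variable fragment is finite, iff it holds in only finitely many members of an explicit family of finite posets. This condition is decidable (Theorem \ref{thm:sp}). The criterion of \cite{BMM} and the decidability theorem of \cite{MM} are special cases. Moreover, $\N$ cannot be replaced by a larger poset (Proposition \ref{prop:optimal}).

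Thirdly, one might hope for a criterion of the form ``$L$ contains one of the following formulas'' that is valid for all bi-intermediate logics. We show that none exists (Theorem \ref{thm:nocriterion}). The same example works for intermediate logics, where no axiomatic criterion was known \cite{Sh25}. Finally, $\gd$ is the logic of width one, and we show that decidability fails in width two (Theorem \ref{thm:undec}). We do not describe which classes of prime posets have a locally tabular logic; the last two theorems show that no list of formulas and no algorithm can do so.

Several ideas are borrowed. Tuned partitions were applied to local tabularity by Shapirovsky and Shehtman \cite{SS}, and Proposition \ref{prop:sums} adapts a theorem of Shapirovsky \cite{Sh22} on sums of modal frames. The decomposition in Step 3 is that of Gallai \cite{Gallai}. Layered posets that collapse unless many colours are available were used in \cite{HMMQ} to construct strictly $n$-finite varieties of Heyting algebras; our example must also collapse under $\gets$, uniformly in its width. The undecidability proof follows the general scheme used for tense logics in \cite{CS,CT}, and its point is the bound on width and depth.

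\section{Preliminaries}

\subsection{Algebras and spaces}
We refer to \cite[Sec.\ 2]{BMM} for the facts in this subsection. The upsets of a poset $X$ form a bi-Heyting algebra $Up(X)$ with
\[
U\to V = X\sm\down(U\sm V), \qquad U\gets V=\up(U\sm V).
\]
We write $\neg U\coloneqq U\to\emptyset$ and $\si U\coloneqq X\gets U$. The logic of a class $\K$ of posets is denoted by $Log(\K)$. A map $f$ between posets is a \textit{bi-p-morphism} if $f[\up x]=\up f(x)$ and $f[\down x]=\down f(x)$ for all $x$. If $f\colon X\to Y$ is a surjective bi-p-morphism, then $f^{-1}$ embeds $Up(Y)$ into $Up(X)$.

A \textit{bi-Esakia space} is a Priestley space in which $\up$ and $\down$ preserve clopen sets. These operators also preserve closed sets. Every bi-Heyting algebra is the algebra of clopen upsets of such a space, which we call an \textit{$L$-space} if the algebra validates $L$. A clopen subset of a bi-Esakia space is again a bi-Esakia space. A closed subset of an $L$-space that is both an upset and a downset is an $L$-space. So is the target of a surjective continuous bi-p-morphism $X\twoheadrightarrow Y$ from an $L$-space.

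A logic is \textit{$m$-finite} if it has finitely many nonequivalent formulas in $m$ variables. This property passes to extensions. A locally tabular logic is the logic of its finite frames.

\subsection{Modules and sums}
Posets are nonempty and may be infinite, and $X^\partial$ is the order dual of $X$. Embeddings are order-embeddings, and a class \textit{omits} $Y$ if $Y$ embeds into none of its members. We put $\ud A\coloneqq\up A\cup\down A$ and call $A$ and $B$ \textit{incomparable} if $A\cap\ud B=\emptyset$. Connectedness and components refer to the comparability graph, unless we say otherwise.

A nonempty set $M\subseteq X$ is a \textit{module} if every point outside $M$ is above all of $M$, below all of $M$, or incomparable with $M$. Modules are convex. A module of a module is a module, and so is the union of two modules that intersect. A poset with at least three points is \textit{prime} if its only modules are the singletons and the whole poset.

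The \textit{sum} $\sum_{q\in Q}P_q$ is obtained by replacing each point $q$ of a poset $Q$ by a poset $P_q$. Thus, for $q\neq r$, a point of $P_q$ is below a point of $P_r$ iff $q<r$. The projection onto $Q$ is a bi-p-morphism. Every partition of a poset into modules presents it as a sum. A \textit{prime factor} of $X$ is a prime poset $Q$ such that some module of $X$ is a sum over $Q$. Such a $Q$ embeds into $X$.

\subsection{Tuned partitions}
A set is \textit{saturated} by a partition if it is a union of blocks. A finite partition of a poset is \textit{tuned} if $\up B$ and $\down B$ are saturated for each block $B$. The saturated sets are then closed under $\up$, $\down$ and the Boolean operations. We call a class $\K$ of posets \textit{tame} if $Log(\K)$ is locally tabular. The next lemma is the bi-intuitionistic form of a criterion from \cite{SS}.

\begin{Lemma}\label{lem:tuned}
$Log(\K)$ is $m$-finite iff there is a bound $\kappa$ such that any $m$ upsets of a member of $\K$ are saturated by a tuned partition with at most $\kappa$ blocks.
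\end{Lemma}
\begin{proof}
If $Log(\K)$ is $m$-finite, then $m$ upsets generate a subalgebra of bounded size. Partition the points according to the members of this subalgebra that contain them. Each block has the form $U\sm V$ with $U,V$ in the subalgebra, so its upset $U\gets V$ and its downset $X\sm(U\to V)$ are saturated.

Conversely, the saturated upsets of a tuned partition form a subalgebra. Hence the $m$-generated subalgebras of the algebras $Up(X)$, $X\in\K$, have at most $2^\kappa$ elements. Up to isomorphism there are finitely many of them, each with finitely many generating tuples, and the $m$-generated free algebra embeds into the corresponding finite product.
\end{proof}

A convex set $A$ is the difference of the upsets $\up A$ and $\up A\sm A$. Hence $\K$ is tame iff there is a function $\kappa_\K$ such that any $m$ \emph{convex} subsets of a member of $\K$ are saturated by a tuned partition with at most $\kappa_\K(m)$ blocks. In particular, tameness is invariant under order duality. The classes of chains, of antichains, and of posets of a bounded size are clearly tame, and so is a finite union of tame classes.

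\subsection{Subframe formulas}
Call a finite poset \textit{tree-like} if its Hasse diagram, viewed as an undirected graph, is a tree.

\begin{Lemma}\label{lem:beta}
For each tree-like $Y$ there is a formula $\beta(Y)$ that is refuted in a poset or bi-Esakia space $X$ iff $Y$ embeds into $X$.
\end{Lemma}
\begin{proof}
Root the Hasse diagram at any point $r$ and take a variable $p_y$ for each $y\in Y$. Starting from the leaves, and with $c$ ranging over the children of $y$, put
\[
P_y\coloneqq p_y\land\bigwedge_{c<y}(P_c\gets Q_c),\qquad
Q_y\coloneqq\bigvee_{z\nleq y}p_z\lor\bigvee_{c>y}(P_c\to Q_c),\qquad
\beta(Y)\coloneqq P_r\to Q_r .
\]
Fix a valuation and let $S_y\coloneqq P_y\sm Q_y$. Then $x\in S_y$ iff $x\in p_y$, $x\notin p_z$ for all $z\nleq y$, $x\in\up S_c$ for the children $c<y$, and $x\in\down S_c$ for the children $c>y$.

If $S_r\neq\emptyset$, we can choose $f(y)\in S_y$ along the tree so that $f$ preserves the order. If $z\nleq y$, then $p_z$ contains $f(z)$ but not $f(y)$, so $f$ is an embedding. Conversely, given an embedding $f$, let $p_z$ be a (clopen) upset that contains $f(z)$ and no $f(y)$ with $z\nleq y$. By induction, $f(y)\in S_y$ for all $y$.
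\end{proof}

\section{Locally tabular extensions of $\bipc$}

The \textit{$n$-comb} $\C_n$ consists of an antichain of \textit{teeth} $t_1,\dots,t_n$ and a chain $s_1<\dots<s_n$, where $t_i<s_j$ if $i\leq j$, and $t_i$ and $s_j$ are incomparable otherwise. It is tree-like. This section is devoted to the following criterion.

\begin{Theorem}\label{thm:main}
For every class $\K$ of posets, $Log(\K)$ is locally tabular iff
\begin{enumerate}[\normalfont(i)]
\item $\K$ omits $\C_n$ and $\C_n^\partial$ for some $n$, and
\item the prime factors of the members of $\K$ form a tame class.
\end{enumerate}
\end{Theorem}

The proof has three steps:
\begin{itemize}
\item Step 1: a tame class omits a comb;
\item Step 2: sums preserve tameness;
\item Step 3: under (i), every member of $\K$ is built from chains, antichains and its prime factors by boundedly many nested sums.
\end{itemize}

\subsection{Step 1}
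Outside co-trees, the points that do not belong to a comb may lie above arbitrary sets of its teeth, and may prevent us from telling the teeth apart. We control these points with Ramsey's theorem, and count blocks by means of the next lemma.

\begin{Lemma}\label{lem:stair}
Let $t_1,\dots,t_n$ be distinct points of a poset $X$, and let $Y\subseteq X$. Suppose that the \emph{trace} $\{i : t_i\in\ud y\}$ of each $y\in Y$ is an initial segment of $\{1,\dots,n\}$, and that every nonempty initial segment occurs. Then a tuned partition that saturates $Y$, $\{t_i : i\text{ even}\}$ and $\{t_i : i\text{ odd}\}$ has at least $n$ blocks.
\end{Lemma}
\begin{proof}
Assume that $\{t_1\},\dots,\{t_{i-1}\}$ are saturated. Then so are $R\coloneqq\{t_i,t_{i+1},\dots\}$ and $R'\coloneqq\{t_{i+1},t_{i+3},\dots\}$. The set $Y\sm\ud R'$ consists of the points of $Y$ whose trace is contained in $\{1,\dots,i\}$. Hence $\{t_i\}=R\cap\ud(Y\sm\ud R')$ is saturated.
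\end{proof}

\begin{Proposition}\label{prop:combs}
Every tame class $\K$ omits some comb and some dual comb.
\end{Proposition}
\begin{proof}
By duality it suffices to treat combs. Suppose that $\K$ omits no comb, and fix $n>\kappa_\K(3)$. We will find three convex sets that force $n$ blocks. Recall that subsets of antichains are convex.

Take a very large comb in some $X\in\K$. A \textit{witness} for indices $i_1<i_2<i_3<i_4$ is a point $x\in X$ with
\[
t_{i_1}\leq x,\qquad t_{i_2}\nleq x,\qquad t_{i_3}\leq x,\qquad t_{i_4}\nleq x .
\]
Every set of indices spans a comb. By Ramsey's theorem we may therefore assume that either no quadruple or every quadruple has a witness, while the comb is still as large as we wish.

Suppose first that there are no witnesses. Keep $n+2$ teeth, numbered $t_0,\dots,t_{n+1}$, and let $Y\coloneqq\up t_0\sm\up t_{n+1}$, a convex set. No point of $Y$ is below any of $t_1,\dots,t_n$. As there are no witnesses for $(0,j,k,n+1)$, the traces of the points of $Y$ on $t_1,\dots,t_n$ are initial segments. Since $s_1,\dots,s_n\in Y$, Lemma \ref{lem:stair} applies.

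Now suppose that each quadruple $\bar\imath$ has a witness $x(\bar\imath)$. A witness lies above two teeth, hence below none. Colour each five-element set of indices by recording, for each member $h$, whether $t_h$ is below the witness of the other four. By Ramsey's theorem again, we may assume that there are $\sigma_0,\dots,\sigma_4\in\{0,1\}$ with the following property. If $h$ is not an entry of $\bar\imath$ and exactly $p$ entries are smaller than $h$, then the truth value of $t_h\leq x(\bar\imath)$ is $\sigma_p$. For $h=i_p$ the truth value is $\varepsilon_p$, where $(\varepsilon_1,\dots,\varepsilon_4)\coloneqq(1,0,1,0)$.

\smallskip\noindent\textbf{Case 1:} all the $\sigma_p$ have the same value $\sigma$. Put
\[
y_r\coloneqq x(2r,2r+1,2r+2,2r+3)\quad(1\leq r\leq n),\qquad v_r\coloneqq t_{2r+\sigma}\quad(1\leq r\leq n+1).
\]
Say that $y_r$ and $v_j$ are \textit{linked} if the truth value of $v_j\leq y_r$ differs from $\sigma$. This happens iff $j\in\{r,r+1\}$. In particular, the $y_r$ form an antichain. Take a tuned partition that saturates $\{y_1,\dots,y_n\}$, $\{v_1,\dots,v_{n+1}\}$ and $\{v_1\}$. Among $y_r,\dots,y_n$, only $y_r$ is linked to $v_r$. Among $v_{r+1},\dots,v_{n+1}$, only $v_{r+1}$ is linked to $y_r$. By induction, all the $\{y_r\}$ and $\{v_r\}$ are saturated.

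\smallskip\noindent\textbf{Case 2:} $\sigma_{p-1}\neq\sigma_p$ for some $p$. The set $\{1,2,3,4\}\sm\{p\}$ contains two consecutive numbers, and their $\varepsilon$-values differ. Hence there is $q\neq p$ such that $\sigma_{q-1},\varepsilon_q,\sigma_q$ are not all equal. Take intervals $I_1<I_2<I_3<I_4$ of $2n$ indices each, and consider only quadruples in $I_1\times\dots\times I_4$. For $h\in I_s$, the truth value of $t_h\leq x(\bar\imath)$ then depends only on $h$ and $i_s$.

Enumerate $I_p$ as $h_1,c_1,\dots,h_n,c_n$, increasingly if $\sigma_{p-1}=1$ and decreasingly otherwise. When $i_p=c_r$, we have $t_{h_j}\leq x(\bar\imath)$ iff $j\leq r$.

Next let $d<d'$ in $I_q$. Two witnesses with $i_q=d$ and $i_q=d'$ give the pair of truth values $(\varepsilon_q,\sigma_{q-1})$ at $t_d$, and the pair $(\sigma_q,\varepsilon_q)$ at $t_{d'}$. One of these pairs is $(1,0)$ or $(0,1)$, regardless of $d$ and $d'$. Accordingly, an increasing or a decreasing sequence $d_1,\dots,d_n$ in $I_q$ has this property: for $r<r'$, some tooth lies below the witnesses with $i_q=d_r$ but not below those with $i_q=d_{r'}$.

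Let $y_r$ be the witness with $i_p=c_r$ and $i_q=d_r$, the other two entries being fixed. For $r<r'$, the choice of the $d$'s gives $y_r\nleq y_{r'}$, and the tooth $t_{h_{r'}}$ gives $y_{r'}\nleq y_r$. Thus $Y\coloneqq\{y_1,\dots,y_n\}$ is an antichain, and Lemma \ref{lem:stair} applies to $Y$ and $t_{h_1},\dots,t_{h_n}$.
\end{proof}

\subsection{Step 2}

\begin{Proposition}\label{prop:sums}
If $\K$ and $\K'$ are tame, then so is the class of all sums $\sum_{q\in Q}P_q$ with $Q\in\K$ and $P_q\in\K'$.
\end{Proposition}
\begin{proof}
Let $U_1,\dots,U_m$ be upsets of such a sum. Call $q$ \textit{split} if some $U_i$ meets $P_q$ without containing it. For split $q$, choose a tuned partition $B_{q,1},\dots,B_{q,l}$ of $P_q$, with $l\leq\kappa_{\K'}(m)$, that saturates each $U_i\cap P_q$. For the other $q$, use the single block $B_{q,1}\coloneqq P_q$. The \textit{shape} of $q$ records the number of blocks and which of the inclusions
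\[
B_{q,j}\subseteq U_i,\qquad B_{q,j}\subseteq\down B_{q,k},\qquad B_{q,j}\subseteq\up B_{q,k}
\]
hold. The number of shapes is bounded in terms of $m$.

If $q<r$ and $U_i$ meets $P_q$, then $P_r\subseteq U_i$. It follows that the points with a given split shape form an antichain, and that the points with a given unsplit shape form a convex set. Hence $Q$ has a tuned partition of bounded size in which shapes are constant on blocks. For each of its blocks $D$, put $D_j\coloneqq\bigcup_{q\in D}B_{q,j}$. The sets $D_j$ form a partition of the sum, of bounded size, that saturates each $U_i$.

Suppose that a point of $D_j$ is below a point of $E_k$. We check that $D_j\subseteq\down E_k$; the argument for $\up$ is dual. If $D\neq E$, then $D\subseteq\down E$, so each $q\in D$ is strictly below some $r\in E$, and $P_q\subseteq\down B_{r,k}$. If $D=E$ has an unsplit shape, then $j=k=1$. If $D=E$ has a split shape, then $D$ is an antichain, so the two points lie in one summand $P_q$. In this case $B_{q,j}\subseteq\down B_{q,k}$, and the same holds for every point of $D$, since they all have the same shape.
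\end{proof}

\subsection{Step 3}
A \textit{nested sequence} of length $n$ is a sequence $x_0,t_1,s_1,\dots,t_n,s_n$ such that each $t_i$ is incomparable with all earlier terms, and each $s_i$ is either strictly above all earlier terms or strictly below all of them. Let $\rk X$ be the supremum of the lengths of the nested sequences in $X$. The $s_i$ of the first kind form a comb with the corresponding $t_i$, and those of the second kind form a dual comb. So $\rk X<2n$ if $X$ omits $\C_n$ and $\C_n^\partial$. Conversely, $\C_{n+1}$ and $\C_{n+1}^\partial$ have rank at least $n$.

\begin{Lemma}\label{lem:rank}
Let $X$ be connected and of finite rank. If $M$ is a module of $X$ and some point is incomparable with $M$, then $\rk M<\rk X$.
\end{Lemma}
\begin{proof}
By connectedness, some $t\notin\ud M$ is comparable with some $s\in\ud M$. Then $s\notin M$, so $s$ is above all of $M$ or below all of $M$. In the first case $s>t$, and in the second $s<t$. Hence $t,s$ extend any nested sequence in $M$.
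\end{proof}

\begin{Proposition}\label{prop:decomp}
A class $\K$ that satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main} is tame.
\end{Proposition}
\begin{proof}
Let $\K_r$ consist of the one-point posets and of those modules of members of $\K$ that have rank less than $r$. By (i), $\K\subseteq\K_r$ for some $r$. The class $\K_0$ is tame, so we assume that $\K_r$ is tame and consider $X\in\K_{r+1}$.

The poset $X$ is the sum of its components over an antichain. Let $C$ be one of them. A point of $C$ that is comparable with two incomparable points lies on the same side of both. Hence the components of the \emph{incomparability} graph of $C$ are modules, and $C$ is their sum over a chain. Let $Y$ be one of these summands. We claim that $Y$ is a sum of members of $\K_r$ over an antichain or over a prime factor of $X$. Three applications of Proposition \ref{prop:sums} then show that $\K_{r+1}$ is tame.

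The claim is trivial if $Y$ is a point. If $Y$ is disconnected, its components belong to $\K_r$, by Lemma \ref{lem:rank} applied in $C$. So let $Y$ be connected, with more than one point. Since its incomparability graph is connected as well, every proper module $M$ of $Y$ is incomparable with some point of $Y$. Therefore $\rk M<\rk Y\leq r$.

The union of a chain of proper modules of $Y$ is a module. It is proper, because each nested sequence in it lies in one member of the chain. By Zorn's lemma, the maximal proper modules cover $Y$.

Suppose that two distinct ones, $M$ and $M'$, intersect. Then $M\cup M'=Y$ by maximality. Pick $x\in M\sm M'$. Some point of $Y\sm M\subseteq M'$ is incomparable with $M$, so $x$ is incomparable with all of $M'$. As $M$ is a module, $Y\sm M$ is then incomparable with $M$, which contradicts connectedness.

Thus $Y$ is the sum of its maximal proper modules over a poset $Q$. By maximality, $Q$ has only trivial modules. It has at least three points, because both graphs of $Y$ are connected. So $Q$ is a prime factor of $X$.
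\end{proof}

\subsection{The proof of Theorem \ref{thm:main} and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency is Proposition \ref{prop:decomp}. Conversely, let $\K$ be tame. Condition (i) is Proposition \ref{prop:combs}. Let $M$ be a module of $X\in\K$. Then $M$ and its upsets are convex in $X$, and a tuned partition of $X$ that saturates $M$ restricts to a tuned partition of $M$. Hence the modules of members of $\K$ form a tame class. Each prime factor is a bi-p-morphic image of such a module, which gives (ii).
\end{proof}

\begin{Corollary}\label{cor:main}
Every locally tabular bi-intermediate logic $L$ contains $\beta(\C_n)$ and $\beta(\C_n^\partial)$ for some $n$. The converse holds if there is a finite bound on the size of the prime subposets of $L$-spaces.
\end{Corollary}
\begin{proof}
For the first statement, apply Theorem \ref{thm:main} and Lemma \ref{lem:beta} to the finite frames of $L$. For the second, let $\K$ be the class of underlying posets of $L$-spaces. It satisfies (i) and (ii), and $Log(\K)\subseteq L$.
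\end{proof}

\section{Locally tabular extensions of $\SP$}

Let $\N$ be the poset $a<b>c<d$ with no further comparabilities, and put
\[
\SP\coloneqq\bipc+\beta(\N).
\]
Forests and co-forests omit $\N$, so $\gd$ and its order dual extend $\SP$.

To each word $w$ over $\{\lu,\ld,\lb\}$ we assign a finite connected $\N$-free poset $\On_w$, called an \textit{onion}. The onion of the empty word is a single point $c$. To obtain $\On_{wa}$, first add to $\On_w$ a new point, a \textit{tooth}, incomparable with all the others. Then add a new greatest element if $a\in\{\lu,\lb\}$, and a new least element if $a\in\{\ld,\lb\}$.

\begin{Theorem}\label{thm:sp}
For an extension $L$ of $\SP$, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $L$ is locally tabular;
\item $L$ is $2$-finite;
\item only finitely many onions validate $L$;
\item $L$ contains $\beta(\C_n)$ and $\beta(\C_n^\partial)$ for some $n$.
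\end{enumerate}
Moreover, it is decidable, given $\varphi$, whether $\SP+\varphi$ is locally tabular.
\end{Theorem}

Since $L$ is not assumed to have the finite model property, the main task is to produce finite onions from arbitrary $L$-spaces.

\subsection{Modules in $\N$-free posets}
A poset omits $\N$ iff its comparability graph has no induced path on four vertices. Hence, in an $\N$-free poset, two incomparable points of the same component have a common upper bound or a common lower bound. The union of the components that meet a set $A$ is therefore $\ud\ud A$. In an $\N$-free bi-Esakia space, this union is closed if $A$ is closed, and clopen if $A$ is clopen.

\begin{Lemma}\label{lem:modules}
Let $S$ and $S'$ be nonempty incomparable subsets of an $\N$-free poset $X$. Put
\[
W^+\coloneqq\up S\cap\up S',\qquad W^-\coloneqq\down S\cap\down S',\qquad Z\coloneqq X\sm(W^+\cup W^-).
\]
Then $S\cup S'\subseteq Z$, no component of $Z$ meets both $S$ and $S'$, and every component of $Z$ is a module of $X$.
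\end{Lemma}
\begin{proof}
The inclusion is clear. If a point of $S$ and a point of $S'$ were in one component of $Z$, they would have a common upper or lower bound in $Z$, which is impossible.

Let $K$ be a component of $Z$, and let $z\notin K$ be comparable with $k\in K$. Then $z\notin Z$; by duality, say $z\in W^+$. As $W^+$ is an upset, $z$ is below no point of $Z$, so $z>k$. Since $K$ misses $S$ or $S'$, there is $s\in Z\sm K$ with $s<z$. If $k'\in K$ is comparable with $k$ and $k'\nless z$, then $s,z,k,k'$ is an induced path, a contradiction. By connectedness, $z$ is above all of $K$.
\end{proof}

\begin{Corollary}\label{cor:noprime}
No $\N$-free poset is prime.
\end{Corollary}
\begin{proof}
A prime poset is not a chain, so it has incomparable points $s$ and $s'$. Suppose it is $\N$-free, and apply Lemma \ref{lem:modules} to $\{s\}$ and $\{s'\}$. The components of $Z$ are proper modules, hence singletons. So every other point comparable with $s$ or $s'$ lies in $W^+\cup W^-$. Thus $\{s,s'\}$ is a module, a contradiction.
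\end{proof}

\subsection{Onions as images}

\begin{Proposition}\label{prop:onion}
If $X$ is a connected $\N$-free bi-Esakia space with $\rk X\geq n$, then $X\twoheadrightarrow\On_w$ for some word $w$ of length $n$.
\end{Proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take a nested sequence of length $n\geq1$, and let $F$ be the set of its terms preceding $t_n$. Then $F$ is finite and connected, $\rk F\geq n-1$, and $t_n\notin\ud F$. We choose a letter $a$, a point $t$, and incomparable clopen sets $S\supseteq F$ and $S'\ni t$, according to the first of the following cases that applies.
\begin{itemize}
\item There is $t\notin\up\down F$. Put $a\coloneqq\lu$. Choose a clopen $S\supseteq F$ disjoint from the closed set $\up\down t$, and let $S'\coloneqq X\sm\up\down S$. Then $\down S\cap\down S'=\emptyset$.
\item There is $t\notin\down\up F$. Put $a\coloneqq\ld$ and proceed dually, so that $\up S\cap\up S'=\emptyset$.
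\item $X=\up\down F=\down\up F$. Put $a\coloneqq\lb$ and $t\coloneqq t_n$. Choose a clopen $S\supseteq F$ disjoint from $\ud t$, and let $S'\coloneqq X\sm\ud S$.
\end{itemize}
Define $W^+,W^-,Z$ as in Lemma \ref{lem:modules}. The set $Z$ is clopen, hence an $\N$-free bi-Esakia space. Its component $K$ containing $F$ is closed. By the induction hypothesis, there is $g\colon K\twoheadrightarrow\On_w$ for some $w$ of length $n-1$.

Since $Z$ is a Stone space, $g$ extends to a continuous map $g\colon Z\to\On_w$. Let $B$ be the set of $z\in Z$ at which $g[Z\cap\up z]=\up g(z)$ or $g[Z\cap\down z]=\down g(z)$ fails. It is a Boolean combination of the fibres of $g$ and of the upsets and downsets they generate, so it is clopen. It is disjoint from $K$.

Let $Z'$ be the union of the components of $Z$ that miss $B\cup S'$. Then $Z'$ is clopen and contains $K$. On each component contained in $Z'$, the map $g$ is a bi-p-morphism, and it is onto because $\On_w$ is connected. Put
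\[
T^+\coloneqq\up Z'\sm Z',\qquad T^-\coloneqq\down Z'\sm Z',\qquad T\coloneqq X\sm\ud Z'.
\]
A point of $T^+$ lies neither in $Z$ nor in the downset $W^-$. Hence $T^+=\up Z'\cap W^+$ is an upset. Dually, $T^-=\down Z'\cap W^-$ is a downset. As $W^+\cap W^-=\emptyset$, the clopen sets $Z',T,T^+,T^-$ are disjoint and cover $X$. Also $S'\subseteq T$. By Lemma \ref{lem:modules}:
\begin{enumerate}[(1)]
\item each point of $T^+$ is above a whole component of $Z'$ and above a point of $T$, and dually for $T^-$.
\end{enumerate}
By the choice of $S$ and $S'$, we have $T^-=\emptyset$ if $a=\lu$, and $T^+=\emptyset$ if $a=\ld$. We claim that
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item $Z'\cup T\subseteq\down T^+$ if $a\in\{\lu,\lb\}$, and $Z'\cup T\subseteq\up T^-$ if $a\in\{\ld,\lb\}$.
\end{enumerate}
Let $y\in(Z'\cup T)\sm K$. Then $y$ is incomparable with $K$. So a common upper bound of $y$ and a point of $F$ is not in $K$, hence not in $Z$, and therefore lies in $T^+$. Dually, a common lower bound lies in $T^-$. If $a=\lb$, bounds of both kinds exist. Otherwise one kind exists, because $X$ is connected and $\N$-free, and the other kind is excluded. This proves (2) outside $K$. Taking $y=t$, we get (2) for a point of $F$, and hence for the whole module $K$.

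Now define $f\colon X\to\On_{wa}$ as follows. It agrees with $g$ on $Z'$, and it sends $T$ to the new tooth, $T^+$ to the new greatest element and $T^-$ to the new least element. This map is continuous and onto. By (1) and (2), the set $f[\up x]$ is:
\begin{itemize}
\item $\up f(x)$ for $x\in Z'$, since $\up x\subseteq Z'\cup T^+$;
\item $\up f(x)$ for $x\in T\cup T^+$, since $\up T\subseteq T\cup T^+$ and $T^+$ is an upset;
\item all of $\On_{wa}$, which is $\up f(x)$, for $x\in T^-$.
\end{itemize}
Dually, $f[\down x]=\down f(x)$ for all $x$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:sp} and its optimality}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
The implication (i)$\Rightarrow$(ii) is trivial, and (iv)$\Rightarrow$(i) follows from Corollaries \ref{cor:main} and \ref{cor:noprime}.

(ii)$\Rightarrow$(iii). Let $t_1,\dots,t_n$ be the teeth of $\On_w$ in the order in which they were added, and let $Y$ consist of the other points. A point of $Y$ added at step $j$ is comparable with $t_i$ iff $i\leq j$. A partition that saturates the two upsets $\up c\cup\{t_i : i\text{ even}\}$ and $\up c\cup\{t_i : i\text{ odd}\}$ also saturates $Y$, the even teeth and the odd teeth. By Lemmas \ref{lem:tuned} and \ref{lem:stair}, the onions that validate a $2$-finite logic have bounded length.

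(iii)$\Rightarrow$(iv). Choose $n$ such that no onion of length $n$ validates $L$. If $L$ lacks $\beta(\C_{n+1})$ or $\beta(\C_{n+1}^\partial)$, then some $L$-space has a component of rank at least $n$. This component is an $L$-space, and Proposition \ref{prop:onion} gives a contradiction.

It remains to decide (iii) for $L=\SP+\varphi$. The points of $\On_w$ other than $c$ can be viewed as positions of $w$ carrying one of three tags. The order between two of them depends only on the tags and on the order of the positions. Thus an upset is coded by three sets of positions and one bit. We can therefore compute from $\varphi$ a monadic second-order sentence that holds in $w$ iff $\On_w\models\varphi$. By B\"uchi's theorem \cite{Buchi}, the finite words satisfying such a sentence form a regular language, and an automaton for it can be computed. Finiteness of this language is decidable.
\end{proof}

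\begin{Remark}
The only onions that are co-trees are the $\On_{\lu^n}$. Collapsing a two-point module gives $\C_{n+1}\twoheadrightarrow\On_{\lu^n}\twoheadrightarrow\C_n$. So for $L\supseteq\gd$, condition (iii) says that some finite comb refutes $L$. By the Jankov Lemma of \cite{BMM}, this is the condition in \cite[Thm.\ 5.1]{BMM}.

The number $2$ in (ii) cannot be lowered. The onions $\On_{\lb^n}$ have a greatest and a least element, so a single upset generates at most three elements. Their logic is thus $1$-finite but not locally tabular.
\end{Remark}

\begin{Proposition}\label{prop:optimal}
Let $Y$ be tree-like. Conditions {\rm(i)} and {\rm(iv)} of Theorem \ref{thm:sp} are equivalent for all extensions of $\bipc+\beta(Y)$ iff $Y$ embeds into $\N$.
\end{Proposition}
\begin{proof}
If $Y$ embeds into $\N$, then $\bipc+\beta(Y)$ extends $\SP$. For the converse, consider two orders on $\omega$: the fence $0>1<2>3<\cdots$, and the ladder, in which $i$ is strictly below $j$ iff $i\geq j+2$. The fence has no three-point chain and the ladder has no three-point antichain, so both omit $\C_3$ and $\C_3^\partial$.

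Among the numbers greater than $k$, only $k+1$ is comparable with $k$ in the fence, and only $k+1$ is incomparable with $k$ in the ladder. So in neither poset does a tuned partition saturate $\{0\}$, and neither logic is locally tabular. If the equivalence holds, both posets must refute $\beta(Y)$. Then $Y$ is a connected part of the fence with no three-point antichain, so it embeds into $\N$.
\end{proof}

\section{The limits of criteria for local tabularity}

\subsection{Axiomatic criteria}

\begin{Theorem}\label{thm:nocriterion}
There is a locally tabular bi-intermediate logic none of whose finitely axiomatizable sublogics is locally tabular. Consequently, there is no set $\Phi$ of formulas such that a bi-intermediate logic is locally tabular iff it contains a member of $\Phi$. Both statements also hold for intermediate logics.
\end{Theorem}

For $n\geq2$, let $X_n$ be the union of the \textit{layers}
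\[
D_{3k}\coloneqq\{z^k\}\cup\{a^k_j\}_j,\qquad D_{3k+1}\coloneqq\{b^k_j,\bar b^k_j\}_j,\qquad D_{3k+2}\coloneqq\{c^k_j,\bar c^k_j\}_j,
\]
where $k\in\omega$ and $1\leq j\leq n$. Each layer is an antichain. A point of $D_i$ is below a point of $D_h$ whenever $i>h$, with the following exceptions, in which we say that the first point \textit{misses} the second:
\[
\begin{gathered}
b^k_j\text{ misses }a^k_j\text{ and }z^k,\qquad \bar b^k_j\text{ misses }a^k_j,\\
c^k_j\text{ misses }b^k_j,\qquad \bar c^k_j\text{ misses }\bar b^k_j,\qquad a^{k+1}_j\text{ misses }c^k_j\text{ and }\bar c^k_j .
\end{gathered}
\]
The exceptions involve only adjacent layers, so this is a partial order.

\begin{Lemma}\label{lem:Xn1}
The Heyting subalgebra of $Up(X_n)$ generated by the singletons of $D_0$ is infinite.
\end{Lemma}
\begin{proof}
Otherwise, as in Lemma \ref{lem:tuned}, there is a finite partition that saturates these singletons and whose saturated sets are closed under $\down$. Suppose that all singletons of $D_0\cup\dots\cup D_i$ are saturated, and let $R$ be the union of the remaining layers. A point of $D_{i+1}$ other than $z^k$ misses a nonempty subset of $D_i$, and no other point of $R$ misses exactly the same subset. So its singleton is saturated. If $z^k\in D_{i+1}$, then $\{z^k\}=R\sm\down\{a^k_1,\dots,a^k_n\}$ is saturated as well. By induction all singletons are saturated, a contradiction.
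\end{proof}

\begin{Lemma}\label{lem:Xn2}
For every $m$, the logic of $\{X_n : n>16^m\}$ is $m$-finite.
\end{Lemma}
\begin{proof}
Let $n>16^m$ and let $U_1,\dots,U_m$ be upsets of $X_n$. An upset that meets $D_i$ contains $D_h$ for all $h\leq i-2$, so it is nonconstant on at most two layers. Call $k$ \textit{plain} if every $U_l$ is constant on each of $D_{3k},D_{3k+1},D_{3k+2}$. At most $2m$ numbers are not plain.

Every permutation of the subscripts $j$ induces an automorphism of $X_n$. Call two subscripts \textit{alike} if exchanging them preserves all the $U_l$. A subscript occurs on at most four points of two given layers, so there are at most $16^m$ classes of alike subscripts. Fix a class $J$ with at least two elements.

Let $E$ be the least equivalence relation on $X_n$ that identifies points differing only by alike subscripts and that, for plain $k$, identifies
\[
z^k\text{ with }a^k_j\ \ (j\in J),\qquad b^k_j\text{ with }\bar b^k_j\ \ (j\leq n),\qquad c^k_j\text{ with }\bar c^k_j\ \ (j\leq n).
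\]
Each class lies in one layer, and each $U_l$ is a union of classes. We claim that equivalent points have the same classes above them and the same classes below them. For alike subscripts this holds by symmetry. For the three other identifications, only the adjacent layers need to be checked.
\begin{itemize}
\item Both $z^k$ and $a^k_j$, where $j\in J$, are comparable with a point of every class of the adjacent layers. For $z^k$, use the points $\bar b^k_i$. For $a^k_j$, use points with a subscript different from $j$, which exist in every class as $|J|\geq2$.
\item Above them, $b^k_j$ and $\bar b^k_j$ differ only at $z^k$. The class of $z^k$ contains some $a^k_i$ with $i\neq j$, which is above both. Every class of $D_{3k+2}$ contains a pair $c^k_i,\bar c^k_i$, and so has a point below each of them.
\item Every class of $D_{3k+1}$ contains a pair $b^k_i,\bar b^k_i$, and so has a point above each of $c^k_j$ and $\bar c^k_j$. These two points have the same strict predecessors.
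\end{itemize}
Hence $X_n\to X_n/E$ is a bi-p-morphism onto a poset whose layers have at most $2\cdot16^m$ points. For plain $k$, the last item shows that in $X_n/E$ all of layer $3k+2$ is below all of layer $3k+1$. So $X_n/E$ is a sum, over a chain, of posets with at most $3(2m+1)$ layers. By Proposition \ref{prop:sums}, these quotients lie in a tame class that depends only on $m$. Pulling a tuned partition back to $X_n$, we conclude by Lemma \ref{lem:tuned}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nocriterion}]
Let $L$ be the set of formulas that are valid in $X_n$ for all sufficiently large $n$. It is a directed union of bi-intermediate logics, hence a bi-intermediate logic. By Lemma \ref{lem:Xn2}, it is $m$-finite for every $m$. A finitely axiomatizable sublogic of $L$ is valid in some $X_n$, so it is not locally tabular by Lemma \ref{lem:Xn1}. If $\Phi$ existed, then $L$ would contain some $\varphi\in\Phi$, and $\bipc+\varphi$ would be locally tabular. For intermediate logics, apply the same argument to the $\gets$-free fragment of $L$.
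\end{proof}

The two lemmas also show that, for each $m$, some $m$-finite bi-intermediate logic is not locally tabular. This is the bi-intuitionistic counterpart of the main phenomenon of \cite{HMMQ}.

\subsection{Undecidability in width two}
Let $\mathfrak F_k$ consist of a point below an antichain of $k$ points, and let $\mathfrak L_3$ be the three-point chain. Then $\bipc+\beta(\mathfrak F_{k+1})$ is the logic of width $k$, and for $k=1$ it is $\gd$. Put
\[
L_0\coloneqq\bipc+\beta(\mathfrak F_3)+\beta(\mathfrak L_3).
\]

\begin{Theorem}\label{thm:undec}
It is undecidable, given $\varphi$, whether $L_0+\varphi$ is locally tabular. Hence local tabularity is decidable above the logic of width $k\geq1$ iff $k=1$.
\end{Theorem}
\begin{proof}
By the Novikov-Boone theorem \cite[Ch.\ 12]{Rotman}, some finitely presented group $\Gamma$ has an unsolvable word problem. It is infinite. Present it as a monoid, with generators $a_1,\dots,a_k$ and relations $\rho=1$ for $\rho$ in a finite set $\mathcal R$ of words.

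\smallskip\noindent\textit{A graph.}
Build a graph $G$ as follows. Start with the elements of $\Gamma$ and a \textit{hub} $h$ adjacent to all of them. For $g\in\Gamma$ and $i\leq k$, add new vertices $p_{g,i},q_{g,i}$ forming a path $g,p_{g,i},q_{g,i},ga_i$. Add a vertex $o$ adjacent to $1\in\Gamma$. Finally, attach pendant paths of length $2i-1$ to each $p_{g,i}$, of length $2i$ to each $q_{g,i}$, and of length $2k+1$ to $o$. Every vertex is within distance $D\coloneqq2k+3$ of $h$, and $G-h$ has bounded degree.

Let $P$ be the poset of vertices and edges of $G$, in which each edge is below its endpoints. It validates $L_0$, and its upsets are the subgraphs of $G$. We identify a set of vertices with the subgraph that it induces. Then $\neg y$ is the set of vertices outside $y$, and $\Diamond y\coloneqq\neg\neg\si\neg y$ is the set of vertices at distance at most $1$ from $y$. Define the terms
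\[
\begin{gathered}
S_j(x)\coloneqq\Diamond^jx\land\neg\Diamond^{j-1}x,\qquad T_j(x)\coloneqq S_2\land\Diamond^jS_{j+2},\qquad e(x)\coloneqq S_1\land\Diamond T_{2k+1},\\
f_i(x,y)\coloneqq S_1\land\Diamond\big(T_{2i}\land\neg T_{2i+1}\land\Diamond(T_{2i-1}\land\neg T_{2i}\land\Diamond y)\big).
\end{gathered}
\]
For a word $w$, let $f_w(x,-)$ be the corresponding composite of the maps $f_i(x,-)$.

For $x=\{h\}$, the set $S_j$ is the sphere of radius $j$ around $h$, and $T_j$ consists of the vertices of $S_2$ whose pendant path has length at least $j$. Also $S_1=\Gamma$, which spans no edge. Therefore
\begin{equation}\label{eq:action}
e(\{h\})=\{1\}\qquad\text{and}\qquad f_w(\{h\},y)=yw\ \text{ for all }y\subseteq\Gamma .
\end{equation}

\smallskip\noindent\textit{Recovering the hub.}
Choose $\ell\geq2$ larger than the size of every ball of radius $D$ in $G-h$, and put $r\coloneqq D\ell+1$. Let $\mathcal T$ be the finite set of terms $\bigwedge_{i\in I}\Diamond^jy_i$, where $1\leq j\leq D$ and $I\subseteq\{1,\dots,r\}$ has $\ell$ elements. We claim that whenever $y_1,\dots,y_r$ are pairwise disjoint nonempty subgraphs, some $\tau\in\mathcal T$ takes the value $\{h\}$.

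Indeed, $\ell$ of these subgraphs have the same distance $j\geq1$ from $h$, and the corresponding meet contains $h$. A path of length at most $j$ from a vertex $v\neq h$ to one of these subgraphs cannot pass through $h$. By the choice of $\ell$, the meet does not contain $v$.

\smallskip\noindent\textit{The axiom.}
For a word $w$, let $\theta_w$ be the following statement about a bi-Heyting algebra:
\begin{quote}
for all pairwise disjoint nonzero $y_1,\dots,y_r$ there is $\tau\in\mathcal T$ such that, for $x=\tau(y_1,\dots,y_r)$, we have $f_w(x,e(x))\neq e(x)$, and $f_\rho(x,z)=z$ for all $\rho\in\mathcal R$ and $z\leq S_1(x)$.
\end{quote}
Using a separate variable $z$ for each $\tau$, we can write $\theta_w$ as a universal sentence. We turn it into a formula by the usual discriminator technique (cf.\ \cite{Taylor}).

We have $\neg\si U=\{x : \down\up x\subseteq U\}$. As $G$ has finite diameter, there is $d$ such that $\Box x\coloneqq(\neg\si)^dx$ satisfies
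\begin{equation}\label{eq:box}
\Box1=1\qquad\text{and}\qquad\Box x=0\ \text{ for }x\neq1
\end{equation}
in $Up(P)$. So $P$ validates $\delta\coloneqq\Box p\to\neg\si\Box p$. In any algebra that validates $\delta$, the element $\Box x\leq x$ corresponds to a set that is both an upset and a downset, so it is complemented. Hence (\ref{eq:box}) holds in every subdirectly irreducible such algebra.

In the matrix of $\theta_w$, replace each equation $s=t$ by $\Box(s\leftrightarrow t)$, and read the Boolean connectives as $\land,\lor,\neg$. The resulting formula $\varphi_w$ is computable from $w$. It is valid in an algebra satisfying (\ref{eq:box}) iff $\theta_w$ holds there. We show that $L_w\coloneqq L_0+\delta+\varphi_w$ is locally tabular iff $w=1$ in $\Gamma$.

Suppose that $w\neq1$. By the claim and (\ref{eq:action}), $P$ validates $L_w$. Since $\{h\}$ generates every singleton $\{g\}$ with $g\in\Gamma$, the logic $L_w$ is not locally tabular.

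Suppose that $w=1$, and let $\mathbf A$ be a subdirectly irreducible algebra validating $L_w$. If $\mathbf A$ has $r$ pairwise disjoint nonzero elements, take $x$ as in $\theta_w$. The maps $f_i(x,-)$ send the interval $[0,S_1(x)]$ into itself, and the words in $\mathcal R$ act on it as the identity. So these maps define an action of $\Gamma$ on the interval, and $f_w(x,e(x))=e(x)$. This contradicts $\theta_w$.

Distinct maximal points of a bi-Esakia space are separated by disjoint clopen upsets $U$ and $\neg U$. It follows that the dual of $\mathbf A$ has fewer than $r$ maximal points. Its other points are minimal, by $\beta(\mathfrak L_3)$. Grouping them by the maximal points above them presents the dual as a sum of antichains over a poset with fewer than $r+2^r$ points. These sums form a tame class by Proposition \ref{prop:sums}, and $L_w$ extends its logic. So $L_w$ is locally tabular.

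The last statement follows, since the case $k=1$ is decidable by \cite{MM} or Theorem \ref{thm:sp}.
\end{proof}

The table summarizes the situation. Its first column is due to \cite{BMM,MM}. We do not know whether, for each fixed width, local tabularity is characterized by some set of formulas.

\begin{center}
\begin{tabularx}{\textwidth}{|l|X|X|X|}
\hline
Extensions of & $\gd$ & $\SP$ & $\bipc$\\
\hline
Obstructions & combs & combs, dual combs & combs, dual combs, prime factors\\
\hline
Axiomatic criterion & $\beta(\C_n)$ & $\beta(\C_n)\land\beta(\C_n^\partial)$ & none exists\\
\hline
Variables needed & one & two & no bound\\
\hline
Decidable & yes & yes & no, even in width two\\
\hline
\end{tabularx}
\end{center}

\end{document}
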